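\documentclass{article}
\usepackage[parfill]{parskip}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bW}{\mathbb W}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
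\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\by}{\mathbf y}
\newcommand{\rd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\dis}{\mathrm{dis}}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\oo}{o}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Short Proof of Rigidity and Edge Universality\\ for Discrete $\beta$-Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guionnet and Huang proved that discrete $\beta$-ensembles are rigid, and that for $\beta\geq1$ their extreme particles have Tracy-Widom $\beta$ fluctuations. We give a short proof of both theorems. Rigidity comes from a single use of Nekrasov's equation, under a measure tilted towards a prescribed value of the Stieltjes transform. No multiscale analysis is needed. Universality comes from the monotonicity of a log-gas in its boundary condition. It uses neither level repulsion nor the universality of continuous $\beta$-ensembles. The proof covers every $\beta>0$, and gives a polynomial rate for the first $N^{1/7-\varepsilon}$ particles.
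\end{abstract}

\tableofcontents

\section{Introduction}

The Tracy-Widom distributions were discovered as the limit laws of the largest eigenvalues of Gaussian random matrices \cite{TW}. They were soon found in discrete problems as well, beginning with the longest increasing subsequence of a random permutation \cite{BDJ}. Ram\'irez, Rider and Vir\'ag \cite{RRV} extended the family to all $\beta>0$. Guionnet and Huang \cite{GH} showed that, for $\beta\geq1$, it governs the edge of the discrete $\beta$-ensembles of Borodin, Gorin and Guionnet \cite{BGG}. This paper gives an elementary proof of their theorem, and of the rigidity theorem on which it rests.

Let $\theta=\beta/2>0$. A discrete $\beta$-ensemble with weight $w$ is the probability measure
\begin{equation}\label{e:law}
\bP_N(\ell)=\frac1{Z_N}\prod_{i<j}W(\ell_j-\ell_i)\prod_{i=1}^Nw(\ell_i;N),\qquad
W(d)=\frac{\Gamma(d+1)\Gamma(d+\theta)}{\Gamma(d)\Gamma(d+1-\theta)},
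\end{equation}
on configurations $\ell_1<\dots<\ell_N$ whose gaps lie in $\theta+\bZ_{\geq0}$. By Stirling's series,
\begin{equation}\label{e:stirling}
W(d)=d^\beta\exp(\OO(d^{-2})),\qquad d\geq\theta.
\end{equation}
The continuous model of reference is the Gaussian $\beta$-ensemble (G$\beta$E). Its density on $x_1<\dots<x_N$ is proportional to $\prod_{i<j}(x_j-x_i)^\beta\prod_ie^{-\beta x_i^2/(4N)}$, so that the points $x_i/N$ follow the semicircle law on $[-2,2]$.

For continuous $\beta$-ensembles, edge universality was proven by an analysis of local Gibbs measures \cite{BEY}, by tridiagonal models \cite{KRV} and by transport maps \cite{BFG}. Rigidity up to the edge was obtained in \cite{BEY} by an induction on scales. Bourgade, Mody and Pain \cite{BMP} later derived an optimal local law directly from the loop equations, through high moments. Recently Bourgade and Huang \cite{BH} (rational $\beta$) and Riabov \cite{Ria} (all $\beta$) proved that the loop equations characterize the edge limit. Their criteria give convergence in law, without a rate, and rest on uniqueness theorems for systems of partial differential equations.

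For discrete ensembles the loop equations are replaced by Nekrasov's equations, which give the macroscopic fluctuations \cite{BGG,BoGG}. At the edge, and in this generality, the only proof we know is that of \cite{GH}. Recent applications \cite{DGGN,Xu} invoke it and inherit the restriction $\beta\geq1$. In \cite{GH}, rigidity is reached scale by scale. Each step needs a large deviation estimate for conditioned ensembles and a precise description of their constrained equilibrium measures. Level repulsion estimates then allow a passage to a continuous local measure, and the conclusion is drawn from the local uniqueness theorem \cite[Theorem 3.3]{BEY}. We replace these steps by three short arguments.

\emph{Rigidity.} Let $\Delta$ be the difference between the empirical Stieltjes transform and its limit, at a fixed point. Suppose that $\Delta$ is close to some value $\zeta$ with a probability that is not too small. After tilting $\bP_N$ by $e^{-K|\Delta-\zeta|}$, it is close to $\zeta$ with overwhelming probability. Nekrasov's equation for the tilted measure is then a quadratic inequality for the number $\zeta$. This excludes an annulus of values, on every scale at once, and continuity in the spectral parameter finishes the proof. Tilting before applying a loop equation goes back to Johansson \cite{Joh}, and is also done in \cite{GH}. There the tilt is linear in the observable, and concentration under the tilted measure has to be supplied by the multiscale analysis. Our tilt produces the concentration itself. The idea that loop equations alone should give the local law is from \cite{BMP}. The continuity argument is standard for Wigner matrices, see \cite{EKYY}.

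\emph{Removing the lattice.} As in \cite{BEY,GH}, we condition on all but the first $n$ particles, and as in \cite{GH} we compare the result with a continuous measure. If the particles are spread apart by a few lattice steps, then either density dominates the other pointwise, up to a factor close to one. Small gaps therefore need no separate treatment.

\emph{Universality.} By rigidity, the boundary conditions coming from $\bP_N$ and from the G$\beta$E become ordered after a translation of size about $N^{-2/3}n^{-1/3}$. By the Holley-Preston inequality \cite{Hol,Pre}, so do the two local measures. This translation is much smaller than the fluctuations of the extreme particles. The total positivity of ordered eigenvalues is classical \cite{KR}, see also \cite{BKM}, and a stochastic comparison with fixed external particles is used in \cite{LG} to study large gaps. Aggarwal and Huang \cite{AH} combined concentration with a monotone sandwich to find the edge statistics of lozenge tilings.

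Besides classical analysis, the proof quotes only the Holley-Preston inequality (Theorem \ref{t:holley}) and the textbook large deviation bounds for the G$\beta$E (Section \ref{s:gauss}). No result of \cite{GH} is used. We treat the main theorems of \cite{GH}, which concern one cut, and do not revisit the extensions in Sections 5 and 6 of that paper.

\emph{Conventions.} Throughout, $N$ is large. Constants $c,C>0$ depend only on the model and on parameters declared fixed. Both $X=\OO(Y)$ and $|X|\lesssim Y$ mean $|X|\leq CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. ``With high probability'' means with probability at least $1-\exp(-c(\ln N)^2)$. Points of the upper half plane $\bC_+$ are written $z=E+\ri\eta$.

\subsection{Background on Discrete $\beta$-Ensembles}

\begin{definition}
Given $a(N)<b(N)$, the state space $\bW_N^\theta$, assumed nonempty, is the set of $\ell\in\bR^N$ with $\ell_1-a(N)\in\bZ_{>0}$, $b(N)-\ell_N\in\bZ_{>0}$ and $\ell_{i+1}-\ell_i-\theta\in\bZ_{\geq0}$ for $i<N$. In particular $\ell_i\in a(N)+(i-1)\theta+\bZ$.
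\end{definition}

\begin{assumption}\label{a:V}
We have $a(N)=N\hat a+\OO(\ln N)$ and $b(N)=N\hat b+\OO(\ln N)$. The weight vanishes at $a(N)$ and $b(N)$, and
\[
\ln w(x;N)=-NV(x/N)+\OO(\ln N)\quad\text{uniformly on }[a(N)+1,b(N)-1].
\]
The function $V:\bR\to\bR$ is continuous, of bounded variation, and $C^1$ on $(\hat a,\hat b)$.
\end{assumption}

In \cite{GH}, $V$ is $C^2$ and $V'$ has at most logarithmic singularities at $\hat a,\hat b$. Such a $V$, extended by constants, satisfies our condition.

\begin{assumption}\label{a:psi}
There are an open set $\cM\subset\bC$ containing $[\hat a,\hat b]$, and holomorphic functions $\phi^\pm$ on $\cM$ and $\psi_N^\pm$ on $N\cM$, such that $\psi_N^\pm(Nz)=\phi^\pm(z)+\OO(1/N)$ locally uniformly, and
\[
\psi_N^-(x)\,w(x;N)=\psi_N^+(x)\,w(x-1;N).
\]
At the two ends this relation reads $\psi_N^-(a(N)+1)=\psi_N^+(b(N))=0$.
\end{assumption}

The equilibrium measure $\mu=\rho_V(x)\rd x$ is the minimizer of
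\[
I(\rho)=-\theta\iint\ln|x-y|\,\rho(x)\rho(y)\,\rd x\,\rd y+\int V(x)\rho(x)\,\rd x
\]
among probability densities on $[\hat a,\hat b]$ bounded by $\theta^{-1}$. Its quantiles $\gamma_i$ are given by $\mu((-\infty,\gamma_i])=(i-1/2)/N$, and $\tilde\gamma_i$ are those of the semicircle law. We put
\[
\mu_N=\frac1N\sum_{i=1}^N\delta_{\ell_i/N},\qquad G_N(z)=\int\frac{\rd\mu_N(x)}{z-x},\qquad G_\mu(z)=\int\frac{\rd\mu(x)}{z-x},
\]
\[
R_\mu=\phi^-e^{-\theta G_\mu}+\phi^+e^{\theta G_\mu},\qquad Q_\mu=\phi^-e^{-\theta G_\mu}-\phi^+e^{\theta G_\mu}.
\]

\begin{assumption}\label{a:H}
For some $\hat a<A<B<\hat b$ we have $Q_\mu=H\sigma$. Here $\sigma(z)=\sqrt{(z-A)(z-B)}\sim z$ at infinity, and $H$ is holomorphic in $\cM$ with no zero on $[\hat a,\hat b]$. Moreover $[\hat a,A]$ is a void region, that is, $\rho_V=0$ there.
\end{assumption}

The next two statements are standard macroscopic facts, see \cite{BGG} and \cite[Section 1.1]{GH}. For completeness they are proven in Appendix \ref{s:macro}.

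\begin{proposition}\label{p:macro}
Fix $\tau>0$ and let $t\geq\ln N$. On an event $\Omega_t$ of probability at least $1-e^{-3t^2}$,
\[
\Big|\int f\,\rd(\mu_N-\mu)\Big|\lesssim\frac{(N\ln N+t^2)^{1/2}}{N}\,\|f\|_{C^1}\qquad\text{for all }f\in C^1([\hat a-\tau,\hat b+\tau]).
\]
\end{proposition}

\begin{lemma}\label{l:eq}
The function $R_\mu$ extends holomorphically to $\cM$, and $G_\mu$ is bounded near $[A,B]$. The density $\rho_V$ is continuous and positive on $(A,B)$, and for some $s_A>0$,
\[
\rho_V(x)=(1+\OO(x-A))\,s_A\sqrt{x-A}/\pi,\qquad x\downarrow A.
\]
Finally, $\phi^+(A)=e^{-\beta G_\mu(A)}\phi^-(A)\neq0$.
\end{lemma}

\subsection{Main Results}

From now on $\beta>0$ is arbitrary, and Assumptions \ref{a:V}, \ref{a:psi} and \ref{a:H} are in force.

\begin{theorem}\label{t:rigidity}
\begin{enumerate}
\item Fix $r>0$. For every $t\geq\ln N$, with probability at least $1-e^{-t^2/2}$,
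\begin{equation}\label{e:local}
|G_N(z)-G_\mu(z)|\leq\frac{Ct}{N\eta}\qquad\text{for all }z\in\bC_+\text{ with }E\leq B-r.
\end{equation}
\item Fix $0<\fa<1$ and $\fc>0$, and let $\eta=(N^\fa/N)^{2/3}$. With high probability,
\begin{equation}\label{e:outside}
|G_N(z)-G_\mu(z)|\lesssim\frac{(N^{-\fc}+\eta)\ln N}{N\eta}\qquad\text{for all }E\leq A-N^{2\fc}\eta.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:rigidity}
Fix $\fa,r>0$. With high probability,
\begin{equation}\label{e:count}
\sup_{E\leq B-r}\big|(\mu_N-\mu)((-\infty,E])\big|\lesssim\frac{(\ln N)^2}N,\qquad \ell_1/N\geq A-N^{-2/3+\fa},
\end{equation}
and $|\ell_i/N-\gamma_i|\leq N^{-2/3+\fa}i^{-1/3}$ for all $i<(\mu([A,B])-r)N$.
\end{corollary}

\begin{theorem}\label{t:edge}
Fix $0<\fb<1/7$, $m\geq1$ and a compactly supported $C^1$ function $O:\bR^m\to\bR$. Let $L=N^\fb$. Uniformly over sets $\Lambda$ of $m$ integers in $[1,L]$,
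\begin{multline*}
\Big|\bE_{\bP_N}\Big[O\Big(\big(N^{2/3}k^{1/3}s_A^{2/3}(\ell_k/N-\gamma_k)\big)_{k\in\Lambda}\Big)\Big]
-\bE_{G\beta E}\Big[O\Big(\big(N^{2/3}k^{1/3}(x_k/N-\tilde\gamma_k)\big)_{k\in\Lambda}\Big)\Big]\Big|\\
\lesssim(\ln N)^4N^{-(1-7\fb)/24}.
\end{multline*}
\end{theorem}

\begin{remark}
With $t=s/C$ and $s\geq(\ln N)^2$, Theorem \ref{t:rigidity} contains \cite[Theorem 1.8]{GH}. Corollary \ref{c:rigidity} contains \cite[Corollary 1.10]{GH}. Theorem \ref{t:edge} contains \cite[Theorem 1.11]{GH}, which requires $\beta\geq1$, $\fb<1/13$ and a further hypothesis on the weight \cite[Assumption 1.7]{GH}. If $[B,\hat b]$ is void, the corresponding statements at $B$ follow by the reflection $\ell\mapsto-\ell$, which replaces $\psi_N^\pm(x)$ by $\psi_N^\mp(1-x)$.
\end{remark}

\section{Rigidity of Discrete $\beta$-Ensembles}

We first state the key estimate, Proposition \ref{p:annulus}, and deduce rigidity from it. The estimate is proven in Section \ref{s:nekrasov}.

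Let $\Delta=G_N-G_\mu$, and let $\cB_\tau$ be the rectangle $[\hat a-\tau,\hat b+\tau]+\ri[-\tau,\tau]$. Fix $\tau>0$ so small that $\cB_{3\tau}\subset\cM$ and $H$ has no zero in $\cB_{3\tau}$. We may assume $r<B-A$. Our spectral domain is
\[
\cD=\{z\in\cB_{2\tau}\cap\bC_+:\ E\leq B-r\ \text{ or }\ z\notin\operatorname{int}\cB_\tau\},
\]
and our control parameters are
\[
\fd=\fd(z)=|z-A|^{1/2},\qquad \fm=\fm(z)=\Re\sqrt{z-A}.
\]
On $\cD$ we have $|\sigma|\asymp\fd\lesssim1$, and $G_\mu$ is bounded by Lemma \ref{l:eq}. The same lemma gives $\rho_V(x)\lesssim\sqrt{(x-A)_+}$, and the Poisson integral of the right side is $\fm$. Together with $\eta=2\fm\Im\sqrt{z-A}$, this shows that on $\bC_+$
\begin{equation}\label{e:m}
|\Im G_\mu|\lesssim\fm\leq\fd,\qquad \eta\leq2\fm\fd,\qquad \fm\leq\eta/\fd\ \text{ if }E\leq A.
\end{equation}

\begin{proposition}\label{p:annulus}
There are constants $0<c_1<1<C_1$ with the following property. Let $z\in\cD$, $t\geq\ln N$ and $0<\lambda\leq1$ satisfy
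\begin{equation}\label{e:cond}
\fm\leq\lambda^2\fd,\qquad t\leq c_1\lambda N\eta\,\fd.
\end{equation}
Then
\[
\bP_N\Big(\frac{C_1\lambda t}{N\eta}\leq|\Delta(z)|\leq c_1\fd\Big)\leq N^3e^{-t^2}.
\]
\end{proposition}

The first condition always holds for $\lambda=1$. Smaller values of $\lambda$ serve only for \eqref{e:outside}.

\subsection{Continuity and Proof of Theorem \ref{t:rigidity}}\label{s:cont}

\begin{proof}[Proof of Theorem \ref{t:rigidity}]
Since $|\Delta|\leq2/\eta$, we may assume $t\leq c_2N$ for a small constant $c_2$. Let $C_2=8C_1/c_1$ and
\[
\cD_t=\{z\in\cD:N\eta\,\fd\geq C_2t\}.
\]
This set contains the part of $\cD$ where $\eta\geq\tau$. It is connected, because $\eta\,\fd$ increases with $\eta$.

On $\cD_t$ we have $\eta\geq1/N$, so $\Delta$ is $2N^2$-Lipschitz. Apply Proposition \ref{p:annulus} with $\lambda=1$ on an $N^{-5}$-net of $\cD_t$. Outside an event of probability $\OO(N^{13}e^{-t^2})$, no $z\in\cD_t$ satisfies
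\[
\frac{2C_1t}{N\eta}\leq|\Delta(z)|\leq\frac{c_1\fd}2.
\]
By the choice of $C_2$, the continuous function $N\eta|\Delta|/t$ then omits the value $2C_1$ on $\cD_t$. On $\Omega_t$, if $c_2$ is small, we have $|\Delta|\leq c_1\fd/2$ at the point $A+2\tau\ri$. So this function is less than $2C_1$ at that point, and hence on all of $\cD_t$. The total exceptional probability is at most $e^{-t^2/2}$. The rest of the proof of \eqref{e:local} is deterministic.

A point of $\cD\setminus\cD_t$ lies below a point $z_0=E+\ri\eta_0\in\cD_t$ with $N\eta_0\fd(z_0)=C_2t$. Let $G$ be $G_N$ or $G_\mu$. The function $\eta\mapsto\eta|\Im G(E+\ri\eta)|$ is increasing. At $\eta_0$ it is $\OO(t/N)$, by \eqref{e:m} and the bound on $\Delta(z_0)$. So for $\eta\leq\eta_0$,
\[
|G'(E+\ri\eta)|\leq\frac{|\Im G(E+\ri\eta)|}\eta\lesssim\frac t{N\eta^2}.
\]
Integrating down from $z_0$, we get $|\Delta|\lesssim t/(N\eta)$ on all of $\cD$.

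It follows that $(z-\hat a+\tau)(z-\hat b-\tau)\Delta(z)=\OO(t/N)$ on $\partial\cB_\tau$. This function is holomorphic outside $\cB_\tau$, and bounded since $\Delta=\OO(z^{-2})$ at infinity. By the maximum principle,
\begin{equation}\label{e:far}
|\Delta(z)|\lesssim\frac t{N(1+|z|^2)},\qquad z\notin\cB_{2\tau}.
\end{equation}
This completes the proof of \eqref{e:local}.

For \eqref{e:outside} take $t=\ln N$. If $E<\hat a-2\tau$, use \eqref{e:far}. Otherwise $z\in\cD$, and $\lambda=N^{-\fc}$ satisfies \eqref{e:cond}, because
\[
\fm/\fd\leq\eta/\fd^2\leq\lambda^2,\qquad\lambda N\eta\,\fd\geq N\eta^{3/2}=N^\fa.
\]
By \eqref{e:local}, $|\Delta(z)|\leq c_1\fd$ with high probability. Proposition \ref{p:annulus}, applied on an $N^{-5}$-net of values of $E$, now gives $|\Delta(z)|\lesssim\lambda t/(N\eta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:rigidity}]
Take $t=\ln N$. It suffices to consider $E$ which is not an atom of $\mu_N$. Since $\int_0^\infty\Re(x+\ri\eta)^{-1}\rd\eta=\frac\pi2\operatorname{sgn}x$,
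\[
\pi(\mu_N-\mu)((-\infty,E])=\int_0^\infty\Re\Delta(E+\ri\eta)\,\rd\eta.
\]
By \eqref{e:local} and \eqref{e:far}, the range $\eta\geq N^{-2}$ contributes $\OO((\ln N)^2/N)$. The remaining range contributes at most
\[
\int\arctan\frac{N^{-2}}{|E-x|}\,\rd(\mu_N+\mu)(x)\lesssim\frac1N+\mu_N\Big(\Big[E-\frac1N,E+\frac1N\Big]\Big)
\lesssim\frac{1+|\Im G_N(E+\ri/N)|}N\lesssim\frac{\ln N}N.
\]

Next we may assume $\fa<1$. Let $\varepsilon=\fa/5$, and apply \eqref{e:outside} with $(\varepsilon,2\varepsilon)$ in place of $(\fa,\fc)$. For $E\leq A-N^{4\varepsilon}\eta$, \eqref{e:m} gives $|\Im G_\mu|\lesssim N^{-2\varepsilon}\eta^{1/2}=N^{-\varepsilon}/(N\eta)$. Hence $|\Im G_N|=\oo(1/(N\eta))$. An atom of $\mu_N$ at $E$ would force $|\Im G_N|\geq1/(N\eta)$, so there is none. This proves \eqref{e:count}.

Finally let $i<(\mu([A,B])-r)N$ and $k=\lceil C(\ln N)^2\rceil$ with $C$ large. Then $\gamma_{i+k}\leq B-\theta r/2$, and $\gamma_{j+1}-\gamma_j\asymp N^{-2/3}j^{-1/3}$ for $j<i+k$, by Lemma \ref{l:eq}. We use \eqref{e:count} with $\theta r/2$ and $\fa/2$. It gives $\ell_i/N\leq\gamma_{i+k}$. It also gives $\ell_i/N\geq\gamma_{i-k}$ if $i>2k$, and $\ell_i/N\geq A-N^{-2/3+\fa/2}$ if $i\leq 2k$. The last claim follows.
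\end{proof}

\subsection{Nekrasov's Equation and Proof of Proposition \ref{p:annulus}}\label{s:nekrasov}

We use Nekrasov's equation in the following form. Here $\Delta$, $\sigma$ and $G_N$ are evaluated at $z$, unless another argument is shown.

\begin{lemma}\label{l:loop}
Let $z\in\cD$ with $N\eta\geq\ln N$, and let $\ln N\leq t\leq N$. There are random variables $S\in\bC$ and $Y\geq0$, both $\OO(N^2)$, with the following properties.
\begin{enumerate}
\item If $\zeta\in\bC$, $0\leq K\leq(N\eta)^2$ and $F=e^{-K|\Delta-\zeta|}$, then
\begin{equation}\label{e:loop}
|\bE[SF]|\lesssim\frac K{(N\eta)^2}\,\bE[YF].
\end{equation}
\item On $\Omega_t\cap\{|\Delta|\leq1\}$,
\begin{equation}\label{e:S}
S=-\theta\sigma\Delta+\OO\Big(|\Delta|^2+\frac{|\Im G_N|}{N\eta}+\frac tN\Big),\qquad Y\lesssim|\Im G_N|.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the products of \cite{BGG}, expanded in partial fractions as for Kerov's transition measures \cite{Ker}:
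\begin{align*}
P^+(v)&=\prod_i\Big(1+\frac\theta{Nv-\ell_i-1}\Big)=1+\sum_i\frac{p_i^+}{Nv-\ell_i-1},\\
P^-(v)&=\prod_i\Big(1-\frac\theta{Nv-\ell_i}\Big)=1-\sum_i\frac{p_i^-}{Nv-\ell_i},
\qquad p_i^\pm=\theta\prod_{j\neq i}\Big(1\pm\frac\theta{\ell_i-\ell_j}\Big).
\end{align*}
All gaps are at least $\theta$, so $p_i^\pm\geq0$. Letting $v\to\infty$ gives $\sum_ip_i^\pm=\theta N$.

Let $\ell+e_i$ be the configuration with $\ell_i$ increased by one, and set $\bP_N=0$ outside $\bW_N^\theta$. The identity $W(d+1)/W(d)=(d+1)(d+\theta)/(d(d+1-\theta))$ and Assumption \ref{a:psi} give
\begin{equation}\label{e:balance}
\bP_N(\ell)\,\psi_N^+(\ell_i+1)\,p_i^+(\ell)=\bP_N(\ell+e_i)\,\psi_N^-(\ell_i+1)\,p_i^-(\ell+e_i).
\end{equation}
If only one of the two configurations lies in $\bW_N^\theta$, both sides are zero. Indeed, either a gap equal to $\theta$ makes the relevant $p_i^\pm$ vanish, or $\psi_N^\pm$ vanishes at the boundary. This is the pairing of residues used in \cite{BGG} to prove Nekrasov's equation.

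Put $R_N(v)=\psi_N^-(Nv)P^-(v)+\psi_N^+(Nv)P^+(v)$. The polar part of $R_N/H$ in $\cB_{3\tau}$ is
\[
S(v)=\sum_i\Big(\frac{c_i^+}{Nv-\ell_i-1}-\frac{c_i^-}{Nv-\ell_i}\Big),\qquad
c_i^+=\frac{\psi_N^+(\ell_i+1)\,p_i^+}{H((\ell_i+1)/N)},\quad c_i^-=\frac{\psi_N^-(\ell_i)\,p_i^-}{H(\ell_i/N)}.
\]
Note that $|c_i^\pm|\lesssim p_i^\pm$. We take
\[
S=S(z),\qquad Y=|\Im P^+(z)|=N\eta\sum_i\frac{p_i^+}{|Nz-\ell_i-1|^2}.
\]
Both are $\OO(1/\eta)$. By \eqref{e:balance},
\[
\bE[SF]=\bE\Big[\sum_ic_i^+\,\frac{F(\ell)-F(\ell+e_i)}{Nz-\ell_i-1}\Big].
\]
Passing from $\ell$ to $\ell+e_i$ changes $K|\Delta-\zeta|$ by at most $K/(N\eta|Nz-\ell_i-1|)\leq1$. So $|F(\ell)-F(\ell+e_i)|\leq2KF(\ell)/(N\eta|Nz-\ell_i-1|)$, and \eqref{e:loop} follows.

Now work on $\Omega_t\cap\{|\Delta|\leq1\}$. Let $v$ be either $z$ or a point of the contour $\cC=\partial\cB_{3\tau}$. In both cases $G_N(v)$ and $G_\mu(v)$ are bounded, and
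\begin{equation}\label{e:P}
P^\pm(v)=\exp\big(\pm\theta G_N(v)+\OO(J(v))\big),\qquad J(v)=\sum_i|Nv-\ell_i|^{-2}.
\end{equation}
Here $J(z)=|\Im G_N|/(N\eta)$, and $J=\OO(1/N)$ on $\cC$. This gives $Y\lesssim|\Im G_N|$. Expanding around $G_\mu$ and using $Q_\mu=H\sigma$, we also get
\begin{equation}\label{e:expand}
\frac{R_N(v)-R_\mu(v)}{H(v)}=-\theta\sigma(v)\Delta(v)+\OO\big(|\Delta(v)|^2+J(v)+1/N\big).
\end{equation}
On $\cC$ the error is $\OO(t/N)$, by Proposition \ref{p:macro}. The function $(R_N-R_\mu)/H-S(\cdot)$ is holomorphic in $\cB_{3\tau}$, so by Cauchy's formula
\[
\frac{R_N(z)-R_\mu(z)}{H(z)}-S(z)=-\frac1{2\pi\ri}\oint_\cC\frac{\theta\sigma(v)\Delta(v)+S(v)}{v-z}\,\rd v+\OO(t/N).
\]
The integrand is holomorphic outside $\cC$ and is $\OO(v^{-2})$ at infinity, so the integral vanishes. With \eqref{e:expand} at $v=z$, this proves \eqref{e:S}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:annulus}]
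In this proof the implicit constants do not depend on $c_1$. Put
\[
u=\frac{\lambda t}{N\eta},\qquad K=\frac{t^2}u,\qquad\varepsilon=\frac K{(N\eta)^2}=\frac t{\lambda N\eta}.
\]
By \eqref{e:cond} and \eqref{e:m},
\begin{equation}\label{e:param}
\frac1{N\eta}\leq\varepsilon\leq c_1\fd,\qquad\varepsilon\fm\leq u\fd,\qquad\frac tN=\frac{u\eta}\lambda\lesssim u\fd.
\end{equation}
If $c_1$ is small, then $N\eta\geq\ln N$, $t\leq N$ and $K\leq(N\eta)^2$, so Lemma \ref{l:loop} applies.

Suppose that $\zeta\in\bC$ satisfies
\begin{equation}\label{e:likely}
u\leq|\zeta|\leq c_1\fd,\qquad\bP_N(|\Delta-\zeta|\leq u)\geq e^{-t^2}.
\end{equation}
We show that $|\zeta|\lesssim u$. Let $F=e^{-K|\Delta-\zeta|}\leq1$, and consider the tilted measure $\bP'=F\,\bP_N/\bE[F]$. We have $\bE[F]\geq e^{-2t^2}$, while $F\leq e^{-3t^2}$ when $|\Delta-\zeta|>3u$. Therefore
\[
\bP'\big(\Omega_t\cap\{|\Delta-\zeta|\leq3u\}\big)\geq1-2e^{-t^2}.
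\]
On this event $|\Delta|\leq4|\zeta|\leq1$ and $|\Im G_N|\lesssim\fm+|\zeta|$. Its complement contributes $\oo(1/N)$ to $\bE'[S]$ and $\bE'[Y]$. By \eqref{e:S},
\[
\bE'[S]=-\theta\sigma\zeta+\OO\big(u\fd+|\zeta|^2+\varepsilon(\fm+|\zeta|)+t/N\big),\qquad\bE'[Y]\lesssim\fm+|\zeta|+1/N.
\]
But \eqref{e:loop} says that $|\bE'[S]|\lesssim\varepsilon\,\bE'[Y]$. Using \eqref{e:param}, we obtain
\[
\fd|\zeta|\lesssim u\fd+|\zeta|^2+\varepsilon|\zeta|\lesssim u\fd+c_1\fd|\zeta|.
\]
For $c_1$ small this gives $|\zeta|<C_1u$, with a constant $C_1>1$.

Thus a disc of radius $u$ centered in the annulus $C_1u\leq|\zeta|\leq c_1\fd$ contains $\Delta$ with probability less than $e^{-t^2}$. Since $u\gtrsim1/N$ by \eqref{e:param}, the annulus is covered by $\OO(N^2)$ such discs.
\end{proof}

\subsection{The Gaussian $\beta$-Ensemble}\label{s:gauss}

We also need rigidity for the model of reference. This is well known \cite{BEY,BMP}, but the preceding argument gives it in a few lines.

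\begin{proposition}\label{p:gauss}
For the G$\beta$E, \eqref{e:count} holds with high probability, with $x_i$ in place of $\ell_i$, with $\mu$ the semicircle law and $A=-2$, and with the supremum taken over all $E\in\bR$.
\end{proposition}

\begin{proof}
Take $[A,B]=[-2,2]$ and $[\hat a,\hat b]=[-3,3]$, and let $f_i=1/(Nz-x_i)$. Integration by parts gives
\[
\bE[SF]=-\bE\Big[\sum_if_i\,\partial_{x_i}F\Big],\qquad S=\theta(G_N^2-zG_N+1)+(1-\theta)\sum_if_i^2.
\]
We have $G_N^2-zG_N+1=\Delta^2-\sigma\Delta$. Also $\sum_i|f_i|^2=|\Im G_N|/(N\eta)$, $|f_i|\leq1/(N\eta)$ and $|\partial_{x_i}F|\leq K|f_i|^2F$. So Lemma \ref{l:loop} holds with $Y=|\Im G_N|$ and with no exceptional event. Proposition \ref{p:annulus} follows as before.

Section \ref{s:cont}, with $t=\ln N$, uses two more facts about the particles: $\mu_N$ is supported inside $\cB_\tau$, and $\Delta(A+2\tau\ri)$ is small. The large deviation principles \cite[Theorems 2.6.1 and 2.6.6]{AGZ} give both. They imply that for fixed $z\in\bC_+$ and $\varepsilon>0$, with probability at least $1-e^{-cN}$, we have $\max_i|x_i|\leq3N$ and $|\Delta(z)|\leq\varepsilon$. This proves \eqref{e:count} with $E\leq0$. The range $E\geq0$ follows by symmetry.
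\end{proof}

\section{Local Measure}

In this section we condition on all but the first $n$ particles, in both models. We show that the conditional law is close to a continuous log-gas, of the same form in the two cases. With $\fb$ and $L$ as in Theorem \ref{t:edge}, put
\[
n=\lceil N^{(1+\fb)/8}\rceil,\qquad D=(n/N)^{2/3},\qquad\omega=n^2D^{1/2}=nND^2.
\]
The first $n$ particles occupy a window of size of order $D$. We have $L\leq n$, $N^{1/8}\leq n\leq N^{1/7}$, and
\begin{equation}\label{e:scales}
D^2\leq\frac nN\leq\frac Dn,\qquad D\leq N^{-1/2}\leq\frac1{ND}=\frac{D^{1/2}}n,\qquad\omega\asymp\Big(\frac Ln\Big)^{1/3}\asymp N^{-(1-7\fb)/24}.
\end{equation}

We use the coordinates
\[
y_i=\ell_i/N-A\quad\text{(discrete model)},\qquad y_i=s_A^{-2/3}(x_i/N+2)\quad\text{(G$\beta$E)}.
\]
From now on $\mu_N$ and $\mu=\rho(y)\rd y$ denote the empirical and equilibrium measures in these coordinates, and the letter $x$ is free for other uses. Let $\rho_0(y)=s_A\sqrt y/\pi$. In both models
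\begin{equation}\label{e:rho0}
|\rho(y)-\rho_0(y)|\lesssim\min\{y^{3/2},y^{1/2}\},\qquad y>0.
\end{equation}
Define $q_j$ by $\int_0^{q_j}\rho_0=(j-1/2)/N$. For $j\leq4n$, the $j$-th quantile of $\rho$ is $q_j+\OO(D^2)$.

Let $g=\int\rho(y)y^{-1}\rd y$. This equals $-G_\mu(A)$ in the discrete model, and $s_A^{2/3}$ for the G$\beta$E. The force exerted near the edge by the weight and by the distant particles is described by
\[
T(x)=g-\frac1N\sum_{j>2n}\frac1{y_j-x}.
\]
We compare it with the function
\[
T_0(x)=\int_0^\infty\Big(\frac1y-h_x(y)\Big)\rho_0(y)\,\rd y,\qquad h_x(y)=\frac{\mathbf 1_{y>q_{2n}}}{y-x},\qquad -3D\leq x\leq q_{\lfloor3n/2\rfloor}.
\]
This function is decreasing, and it is the same for the two models. For such $x$ and all $y>0$,
\begin{equation}\label{e:kernel}
|1/y-h_x(y)|\lesssim\min\{1/y,D/y^2\},\qquad\text{and hence}\qquad|T_0(x)|\lesssim D^{1/2}.
\end{equation}

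\begin{definition}\label{d:good}
In either model, a boundary condition $\by=(y_{n+1},\dots,y_N)$ is \emph{good} if
\[
|y_j-q_j|\leq(\ln N)^3\frac Dn\quad\text{for }n<j\leq2n,\qquad|T(x)-T_0(x)|\leq\frac{(\ln N)^3}{ND}\quad\text{for }-3D\leq x\leq y_{n+1}.
\]
\end{definition}

\begin{proposition}\label{p:good}
In both models, with high probability, $\by$ is good and $y_1\geq-D$.
\end{proposition}

\begin{proof}
We use \eqref{e:count} and Proposition \ref{p:gauss}. Since $D\geq N^{-2/3+1/12}$, they give $y_1\geq-D$. Quantiles with index of order $n$ have spacing of order $D/n$, so they also give $|y_j-q_j|\lesssim(\ln N)^2D/n$ for $n\leq j\leq3n$.

In particular the conditions $j>2n$ and $y_j>q_{2n}$ differ for $\OO((\ln N)^2)$ indices. For each of these, $y_j-x\gtrsim D$ when $x\leq y_{n+1}$. Therefore
\[
T(x)=\int\Big(\frac1y-h_x(y)\Big)\rho(y)\,\rd y-\int h_x\,\rd(\mu_N-\mu)+\OO\Big(\frac{(\ln N)^2}{ND}\Big).
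\]
The first integral is $T_0(x)+\OO(D)$, by \eqref{e:rho0} and \eqref{e:kernel}. For the second, fix a smooth cutoff $\vartheta$, equal to $1$ for $y\leq(B-A)/4$ and to $0$ for $y\geq(B-A)/2$. The function $\vartheta h_x$ has total variation $\OO(1/D)$. By \eqref{e:count} and integration by parts, it contributes $\OO((\ln N)^2/(ND))$. The function $(1-\vartheta)h_x$ is within $\OO(D)$ of the fixed smooth function $(1-\vartheta(y))/y$. By Proposition \ref{p:macro}, or Proposition \ref{p:gauss} for the G$\beta$E, it contributes $\OO(D+(\ln N/N)^{1/2})$. Now use \eqref{e:scales}.
\end{proof}

For a good $\by$, the \emph{local measure} $\nu_\by$ is the probability measure on $\{-2D\leq x_1<\dots<x_n<y_{n+1}\}$ with density proportional to
\begin{equation}\label{e:pcont}
p^\cont(x)=\prod_{i=1}^n\Big[\exp\Big(\beta N\int_0^{x_i}T\Big)\prod_{i<j\leq2n}(x_j-x_i)^\beta\Big],\qquad\text{where }x_j=y_j\text{ for }j>n.
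\end{equation}

\begin{proposition}\label{p:same}
In either model, let $\by$ be good. Let $\Phi:\bR^n\to[-1,1]$ be $M$-Lipschitz for the supremum norm. Then
\[
\big|\bE[\Phi(y_1,\dots,y_n)\mid\by]-\nu_\by(\Phi)\big|\lesssim\omega+\frac{Mn}N+\bP(y_1<-D\mid\by).
\]
\end{proposition}

\begin{proof}
Up to a constant factor, $\exp(\beta N\int_0^xT)$ equals $e^{\beta Ngx}\prod_{j>2n}(y_j-x)^\beta$. The Gaussian weight of a particle at $y=\OO(D)$ is a constant times $\exp(\beta Ngy+\OO(ND^2))$. So for the G$\beta$E, the conditional density on $\{y_1\geq-2D\}$ is a constant times $e^{\OO(\omega)}p^\cont$. The claim follows in this case.

In the discrete model, call $y=(y_1,\dots,y_n)$ \emph{admissible} if, together with $\by$, it comes from a point of $\bW_N^\theta$. For $\ell/N-A=\OO(D)$, Assumption \ref{a:psi} and Lemma \ref{l:eq} give
\[
w(\ell;N)/w(\ell-1;N)=\exp(\beta g+\OO(D)).
\]
The window contains $\OO(ND)$ points of the lattice of the $i$-th particle. So its weight is again a constant times $\exp(\beta Ngy_i+\OO(ND^2))$. If $i\leq n$ and $j>2n$, then $\ell_j-\ell_i\gtrsim ND+(j-2n)$. By \eqref{e:stirling}, replacing $W(d)$ by $d^\beta$ for all these pairs costs a factor $\exp(\OO(n/(ND)))=e^{\OO(\omega)}$. Hence there is a constant $Z$ such that, for admissible $y$ with $y_1\geq-3D$,
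\begin{equation}\label{e:pdis}
\bP(y\mid\by)=e^{\OO(\omega)}Z^{-1}N^{-n}p^\dis(y).
\end{equation}
Here $p^\dis$ is defined by \eqref{e:pcont}, with $N^{-\beta}W(N(x_j-x_i))$ in place of $(x_j-x_i)^\beta$.

By \eqref{e:stirling} there is a constant $\kappa\geq\theta$ such that $|W(d)^{1/\beta}-d|\leq\kappa$ for all $d\geq\theta$. For $x\in\bR^n$ consider the cube
\[
\cQ(x)=x-\frac{\kappa+1}N\,(n,n-1,\dots,1)+\Big(-\frac1N,0\Big]^n.
\]
Moving from $x$ to a point of $\cQ(x)$ increases every distance $x_j-x_i$ in \eqref{e:pcont} by at least $\kappa/N$. Each particle moves by $\OO(n/N)=\oo(D)$, and $|T|\lesssim D^{1/2}$ on $[-3D,y_{n+1}]$. So the product of the exponential factors changes by $e^{\OO(\omega)}$. This has two consequences.
\begin{enumerate}
\item If $y$ is admissible and $y_1\geq-D$, then $\cQ(y)$ lies in the domain of $\nu_\by$, and $p^\dis(y)\leq e^{C\omega}p^\cont(x)$ for all $x\in\cQ(y)$. These cubes are disjoint.
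\item If $x$ lies in the domain of $\nu_\by$, then $\cQ(x)$ contains exactly one point $y$ whose coordinates lie on the lattices of the first $n$ particles. Its gaps, including the gap to $y_{n+1}$, are at least $\theta/N$, and $y_1\geq-3D$. So it is admissible, and $p^\cont(x)\leq e^{C\omega}p^\dis(y)$. The points $x$ that lead to a given $y$ fill a volume at most $N^{-n}$.
\end{enumerate}
The second statement and \eqref{e:pdis} give $\int p^\cont\leq e^{C\omega}Z$, the integral being over the domain of $\nu_\by$. The first then gives
\[
\bP(y\mid\by)\leq e^{C\omega}\nu_\by(\cQ(y))\qquad\text{if }y_1\geq-D.
\]
Since the cubes are disjoint, we can couple $y\sim\bP(\,\cdot\mid\by)$ and $x\sim\nu_\by$ so that $x\in\cQ(y)$ with probability at least $e^{-C\omega}\bP(y_1\geq-D\mid\by)$. On that event $\|x-y\|_\infty\lesssim n/N$.
\end{proof}

\section{Edge Universality}

It remains to show that $\nu_\by$ hardly depends on $\by$, or on the model. Write $x\wedge x'$ and $x\vee x'$ for the coordinatewise minimum and maximum. A function on $\bR^n$ is called increasing if it is nondecreasing in each coordinate. We use the continuous version of Holley's inequality \cite{Hol}.

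\begin{theorem}[Preston \cite{Pre}, see also \cite{KR}]\label{t:holley}
Let $f_1,f_2$ be probability densities on $\bR^n$ such that $f_1(x)f_2(x')\leq f_1(x\wedge x')f_2(x\vee x')$ for all $x,x'$. Then $\int\Psi f_1\leq\int\Psi f_2$ for every bounded measurable increasing $\Psi$.
\end{theorem}

\begin{proposition}\label{p:sandwich}
Let $\by$ and $\tilde\by$ be good boundary conditions, each from either model, and let $\delta=(\ln N)^4D/n$. For every continuous increasing $\Psi$,
\[
\int\Psi(x_1,\dots,x_n)\,\rd\nu_\by\leq\int\Psi(x_1+\delta,\dots,x_n+\delta)\,\rd\nu_{\tilde\by}.
\]
\end{proposition}

\begin{proof}
Let $\tilde T$ be the force associated with $\tilde\by$, and let $\cV(x)=\prod_{i<j\leq n}(x_j-x_i)_+^\beta$. The measure $\nu_\by$ and the translate of $\nu_{\tilde\by}$ have compact support. Their densities are proportional to $\cV(x)\prod_iu_1(x_i)$ and $\cV(x)\prod_iu_2(x_i)$, where
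\begin{align*}
u_1(x)&=\mathbf 1_{[-2D,\,y_{n+1})}(x)\,\exp\Big(\beta N\int_0^xT\Big)\prod_{n<j\leq2n}(y_j-x)^\beta,\\
u_2(x)&=\mathbf 1_{[-2D+\delta,\,\tilde y_{n+1}+\delta)}(x)\,\exp\Big(\beta N\int_0^{x-\delta}\tilde T\Big)\prod_{n<j\leq2n}(\tilde y_j+\delta-x)^\beta.
\end{align*}
We check the hypothesis of Theorem \ref{t:holley} factor by factor.

First, $\cV(x)\cV(x')\leq\cV(x\wedge x')\cV(x\vee x')$. To see this, we may assume that $x$ and $x'$ are both ordered. A pair $i<j$ contributes equally to the two sides unless one of the intervals $[x_i,x_j]$, $[x_i',x_j']$ contains the other. If, say, $x_i\leq x_i'<x_j'\leq x_j$, then
\[
(x_j'-x_i)(x_j-x_i')-(x_j-x_i)(x_j'-x_i')=(x_i'-x_i)(x_j-x_j')\geq0.
\]

Second, we need $u_1(x)u_2(x')\leq u_1(x')u_2(x)$ for real $x'<x$. The left side vanishes unless $x$ and $x'$ both lie in $[-2D+\delta,y_{n+1})$. By Definition \ref{d:good}, $\tilde y_j+\delta-y_j\geq\delta/2$ for $n<j\leq2n$. So $u_1$ and $u_2$ are positive on this interval, and it suffices to show that $u_2/u_1$ is nondecreasing there. We compute
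\[
\frac1{\beta N}\Big(\ln\frac{u_2}{u_1}\Big)'(x)=\tilde T(x-\delta)-T(x)+\frac1N\sum_{n<j\leq2n}\frac{\tilde y_j+\delta-y_j}{(y_j-x)(\tilde y_j+\delta-x)}.
\]
Both boundary conditions are good and $T_0$ is decreasing, so $\tilde T(x-\delta)-T(x)\geq-2(\ln N)^3/(ND)$. Each denominator in the sum is positive and $\OO(D^2)$. So the last term is at least $cn\delta/(ND^2)=c(\ln N)^4/(ND)$, and the derivative is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:edge}]
We may assume $|O|\leq1$. Let
\[
\Phi(x)=O\Big(\big(N^{2/3}k^{1/3}s_A^{2/3}(x_k-q_k)\big)_{k\in\Lambda}\Big),\qquad x\in\bR^n.
\]
It is $M$-Lipschitz for the supremum norm, with $M=CN^{2/3}L^{1/3}$. The first $L$ quantiles of $\rho$ are $q_k+\OO(D^2)$. So each of the two expectations in the theorem equals $\bE[\Phi(y_1,\dots,y_n)]+\OO(MD^2)$, computed in the corresponding model.

Write $\Phi=\Psi_1-\Psi_2$, with $\Psi_2(x)=M\sum_{k\in\Lambda}x_k$. Both $\Psi_1$ and $\Psi_2$ are increasing and $\OO(M)$-Lipschitz. Apply Proposition \ref{p:sandwich} to each of them, and then again with $\by$ and $\tilde\by$ exchanged. We get
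\[
|\nu_\by(\Phi)-\nu_{\tilde\by}(\Phi)|\lesssim M\delta
\]
for every good $\by$ of the discrete model and every good $\tilde\by$ of the G$\beta$E. Now average over $\by$ and $\tilde\by$, using Propositions \ref{p:good} and \ref{p:same}. The difference of the two expectations is at most a constant times
\[
\omega+M\big(\delta+n/N+D^2\big)+e^{-c(\ln N)^2}.
\]
Since $M\delta=C(\ln N)^4(L/n)^{1/3}$, this is $\OO((\ln N)^4N^{-(1-7\fb)/24})$ by \eqref{e:scales}.
\end{proof}

\appendix

\section{Proof of Proposition \ref{p:macro} and Lemma \ref{l:eq}}\label{s:macro}

We return to the original coordinates. The first proof is the usual comparison of energies, as in \cite{BGG}.

\begin{proof}[Proof of Proposition \ref{p:macro}]
Call two probability measures \emph{close} if their distribution functions differ uniformly by $\OO(\ln N/N)$. Suppose that $\rho,\rho'\leq\theta^{-1}$ are close densities on $[\hat a-\tau,\hat b+\tau]$. Then $I(\rho)-I(\rho')=\OO(\ln N/N)$. Indeed this difference is $\int U(\rho-\rho')$ with $U=V-\theta\ln|\cdot|*(\rho+\rho')$, and $U$ has variation $\OO(1)$ on the interval, because the Hilbert transform is bounded on $L^2$.

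For $\ell\in\bW_N^\theta$ let $\rho_\ell=\theta^{-1}\sum_i\mathbf 1_{[\ell_i/N,(\ell_i+\theta)/N)}$. This is a probability density, bounded by $\theta^{-1}$ and close to $\mu_N$. For $i<j$, the mean of $\ln|x-y|$ over the $i$-th and $j$-th intervals is $\ln((\ell_j-\ell_i)/N)+\OO(1/(j-i))$. For $i=j$ it is $\OO(\ln N)$. By \eqref{e:stirling} and Assumption \ref{a:V},
\[
\ln\bP_N(\ell)=\text{const}-N^2I(\rho_\ell)+\OO(N\ln N).
\]
The mass of $\rho_\ell$ outside $[\hat a,\hat b]$ is $\OO(\ln N/N)$. Moving it to places inside where there is room, we get a density $\hat\rho_\ell\leq\theta^{-1}$ on $[\hat a,\hat b]$ that is close to $\rho_\ell$.

The numbers $N\gamma_i-a(N)-(i-1)\theta$ are nondecreasing, since $\rho_V\leq\theta^{-1}$. Round them down and truncate them to $[1,b(N)-a(N)-(N-1)\theta-1]$. This moves them by $\OO(\ln N)$, and defines a configuration $\ell^*\in\bW_N^\theta$ with $\rho_{\ell^*}$ close to $\rho_V$. Hence
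\[
\bP_N(\ell)\leq\frac{\bP_N(\ell)}{\bP_N(\ell^*)}\leq\exp\big(CN\ln N-N^2(I(\hat\rho_\ell)-I(\rho_V))\big).
\]
There are at most $(CN)^N$ configurations. So $I(\hat\rho_\ell)-I(\rho_V)\lesssim(N\ln N+t^2)/N^2$ with probability at least $1-e^{-3t^2}$.

Let $\xi=\hat\rho_\ell-\rho_V$. Since $\rho_V$ minimizes the quadratic functional $I$ on a convex set containing $\hat\rho_\ell$,
\[
I(\hat\rho_\ell)-I(\rho_V)\geq-\theta\iint\ln|x-y|\,\xi(x)\xi(y)\,\rd x\,\rd y=\theta\int_0^\infty\Big|\int e^{\ri kx}\xi(x)\,\rd x\Big|^2\frac{\rd k}k.
\]
Extend $f$ to $\bR$ with $\|f\|_{H^{1/2}}\lesssim\|f\|_{C^1}$. By Plancherel's formula and the Cauchy-Schwarz inequality, $|\int f\xi|\lesssim\|f\|_{C^1}(I(\hat\rho_\ell)-I(\rho_V))^{1/2}$. As $\hat\rho_\ell$ is close to $\mu_N$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:eq}]
The identity \eqref{e:balance} uses only Assumption \ref{a:psi}. It shows that the residues of $\bE[R_N]$ cancel, so this function is holomorphic in $\cM$. By Proposition \ref{p:macro} and the expansion \eqref{e:P}, it converges to $R_\mu$ locally uniformly in $\cM\setminus[\hat a,\hat b]$. By the maximum principle it converges in all of $\cM$, which gives the extension of $R_\mu$.

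Neither $\phi^+$ nor $\phi^-$ vanishes identically near $[\hat a,\hat b]$, since otherwise $H\sigma=\pm R_\mu$ would be holomorphic at $A$. Sum $\ln(w(x;N)/w(x-1;N))$ over a macroscopic interval free of zeros of $\phi^\pm$, and compare Assumptions \ref{a:V} and \ref{a:psi}. We get $\phi^-=e^{V'}\phi^+$ on that interval, and by continuity on $(\hat a,\hat b)$. So the meromorphic function $\phi^-/\phi^+$ has no zero or pole on $[A,B]$, and $V'$ extends holomorphically to a neighborhood of $[A,B]$. There we put $\phi=\phi^+e^{V'/2}$ and $\Xi=\theta G_\mu-V'/2$, so that
\begin{equation}\label{e:Xi}
R_\mu\pm H\sigma=2\phi\,e^{\mp\Xi}.
\end{equation}
Let $x\in(A,B)$ with $\phi(x)\neq0$. By \eqref{e:Xi}, $\Xi$ has continuous boundary values near $x$ from above and from below. They are complex conjugates, and $\Im\Xi(x+\ri0)=-\pi\theta\rho_V(x)$. The two boundary values of $\sigma$ are opposite. Hence $\Re\Xi(x+\ri0)=0$, and
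\begin{equation}\label{e:sin}
H(x)\sqrt{(x-A)(B-x)}=2\phi(x)\sin(\pi\theta\rho_V(x)).
\end{equation}
So $|\phi(x)|\gtrsim\sqrt{(x-A)(B-x)}$, and the holomorphic function $\phi$ cannot vanish anywhere on $[A,B]$. By \eqref{e:Xi} again, near $[A,B]$ the function $G_\mu$ is continuous up to the real axis from either side. In particular it is bounded there, and $\rho_V$ is continuous there. Since $[\hat a,A]$ is void, $\rho_V(A)=0$. Now \eqref{e:sin} gives the positivity of $\rho_V$ on $(A,B)$ and its expansion at $A$. Finally $\Xi(A)=0$, that is $V'(A)=\beta G_\mu(A)$, which is the last claim.
\end{proof}

\end{document}
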